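# Diffraction from a two-dimensional Mott insulator to all orders of multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the diffraction peaks of a finite plane of $N$ atoms from the coupled-dipole equations, without expanding in the number of scattering events. For any angle of incidence, we obtain matching upper and lower bounds on the peak height. For in-plane illumination, the $N^2$ law of single scattering gives way to an $N^{3/2}$ law. We find its exact prefactor and line shape, which are independent of the detuning and, for a given cloud, of the filling. A closed formula describes the crossover between the two laws. The ratio of the magnetic to the structural peak still measures antiferromagnetic order, with an error bound that is independent of $N$ for a tilted beam.

---

Diffraction of light gives direct access to the order of atoms in optical lattices [1]. Weitenberg *et al.* illuminated a two-dimensional Mott insulator (MI) with beams lying in its plane [2]. They observed peaks of height $\propto N^2$ and additional peaks from a staggered pattern, and explained both by single scattering. In three dimensions, multiple scattering has been studied numerically [3], and antiferromagnetic correlations were measured at low optical density in order to avoid it [4]. Infinite planar lattices can be solved to all orders [5,6] and act as mirrors, as demonstrated in Ref. [7]. Their response vanishes when a diffraction order becomes grazing [5], so these solutions do not give the size dependence in the geometry of Ref. [2]. Semi-infinite arrays have been treated analytically [8], and finite ones numerically [9], recently also near a grazing order [10]. The largest collective decay rate of a planar sample is known to grow as $N^{1/4}$ [11]. That result concerns only the dissipative part of the interaction and does not determine the driven response.

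Here we solve the driven problem for large finite clouds, including vacancies and spin order. We bound the peak height at all angles, determine the limiting peak for in-plane illumination, and show when the order parameter can be read from the peaks. Two ingredients come from classical wave theory. Our energy estimate adapts the coercivity argument for continuous planar screens [12] to a lattice with holes. The limiting equation is the Abel equation of ground-wave propagation, solved by Sommerfeld's attenuation function [13]; related edge-on solutions are known for strips [14]. To our knowledge, the resulting laws for the diffraction peaks of a finite, disordered lattice are new.

We consider weakly driven two-level atoms at fixed sites $\mathbf x_j$ of a square lattice with spacing $a$ and reciprocal vectors $\mathbf G$. Lengths are measured in units of $1/k=\lambda/2\pi$ and rates in units of the linewidth $\gamma$. The cloud fills the region $L\Lambda$, where $L$ is large and $\Lambda$ is a fixed bounded, open, convex set containing the origin. Its sites have occupations $n_j\in\{0,1\}$. The dipole amplitudes $p_j$ vanish on empty sites, and on occupied sites they obey [6,9]

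$$
(Ap)_j\equiv\delta\,p_j+\sum_l g(\mathbf x_j-\mathbf x_l)\,p_l=e_j\equiv e^{i\mathbf q_i\cdot\mathbf x_j}. \tag{1}
$$

Here $\mathbf q_i$ is the in-plane part of the incident wave vector $\mathbf k_i$. The parameter $\delta=\Delta+i\gamma'/2$ contains the detuning and the rate $\gamma'\ge0$ of inelastic losses. The interaction is $g=3\pi\,\mathbf d^*\!\cdot(1+\nabla\nabla)(e^{ir}/4\pi r)\cdot\mathbf d$, with $g(0)=i/2$. The unit dipole vector $\mathbf d$ is arbitrary, except that we exclude a linear dipole lying in the plane.

Let $\hat v(\mathbf q)=\sum_jv_je^{-i\mathbf q\cdot\mathbf x_j}$, and define the scattering amplitude $F=\hat p$. For the best-coupled incident polarization, the differential cross section in direction $\mathbf k_o$ is $d\sigma/d\Omega=\frac9{16}w_iw_o|F(\mathbf q_o)|^2$, with $w_{i,o}=1-|\mathbf d\cdot\mathbf k_{i,o}|^2$. The extinction cross section is $-3\pi w_i\,{\rm Im}F(\mathbf q_i)$. Since $F$ is periodic, all diffraction peaks $\mathbf q_i+\mathbf G$ have the same amplitude $F_0=F(\mathbf q_i)$. Single scattering gives $F_0\approx N/\delta$ at large detuning.

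The distance of a wave vector from a grazing order is

$$
\rho(\mathbf q)=\min_{\mathbf G}\big||\mathbf q+\mathbf G|-1\big| .
$$

We write $\mu(\mathbf q)=[\rho(\mathbf q)+1/L]^{-1/2}$ and $\mu_i=\mu(\mathbf q_i)$.

Some results hold for every occupation pattern. The others hold for random patterns, defined on the whole lattice and restricted to the cloud, that satisfy

$$
\mathbb E\,n_j=\bar n(1+ms_j),\qquad \sup_j\sum_l|{\rm Cov}(n_j,n_l)|<\infty,\qquad \rho(\mathbf q_i+\mathbf Q)\ge\rho_0>0. \tag{2}
$$

Here $\bar n>0$ and $s_j=e^{i\mathbf Q\cdot\mathbf x_j}=\pm1$, with $\mathbf Q=(\pi/a,0)$ or $(\pi/a,\pi/a)$. This includes a perfect MI, an MI with random holes, and an antiferromagnet with order parameter $m$ after removal of one spin component. For $m=0$, the last condition is needed only in Result 3.

The interaction is singular where $\rho=0$. The planar Fourier transform of $g$ is given by Weyl's formula,

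$$
S(\mathbf q)=\frac{3\pi i\,w(\mathbf q)}{2\sqrt{1-q^2}},\qquad w(\mathbf q)=|\mathbf d_\parallel|^2-|\mathbf d\cdot\mathbf q|^2+|d_z|^2q^2,
$$

where the root equals $i\sqrt{q^2-1}$ for $q>1$. Let $\chi\ge0$ be a smooth radial cutoff equal to one for $q\le2$. The function $(1-\chi)S$ is real, even and smooth, and its derivatives of order $\nu$ are $O(q^{1-\nu})$. Its inverse transform is therefore real and decays faster than any power of the distance. Periodizing the remaining part gives the lattice sum

$$
\hat g(\mathbf q)=a^{-2}\sum_{\mathbf G}(\chi S)(\mathbf q+\mathbf G)+\hat g_{\rm reg}(\mathbf q), \tag{3}
$$

where $\hat g_{\rm reg}$ is real and smooth and absorbs the real on-site term.

We have $w\ge0$ in the unit disc and $w>0$ near its boundary. Every singular term in Eq. (3) is thus either positive or positive imaginary, and such terms cannot cancel. With $D=1+|\delta|$, it follows that

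$$
{\rm Re}\,\hat g\ge-g_0,\qquad {\rm Im}\,\hat g\ge g_1,\qquad |\hat g|\le C\rho^{-1/2},\qquad W\equiv D+|\hat g|\asymp D+\rho^{-1/2}, \tag{4}
$$

for some $g_0,g_1\ge0$. Throughout, $c$ and $C$ are positive constants independent of $L$, $\delta$ and $\mathbf q_i$, and $\asymp$ denotes upper and lower bounds with such constants.

We assume that, for some fixed $K\ge1$,

$$
{\rm Re}\,\delta+K\,{\rm Im}\,\delta+(K-1)g_1\ge2g_0+D/K. \tag{5}
$$

The constants may depend on $K$. Condition (5) holds in each of the following cases:

- any fixed detuning, including resonance, with any $\gamma'>0$;
- all blue detunings $\Delta\ge4g_0+1$, even without loss, with $K=2$;
- any fixed detuning without loss, for circular in-plane dipoles and $a>\lambda/\sqrt2$, because some order is then open at every $\mathbf q$ and $g_1>0$.

**Result 1.** *For every direction of incidence and every occupation pattern,*

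$$
\frac{cN}{D+\sqrt L}\le|F_0|\le\frac{CL^2}{D+\mu_i}. \tag{6}
$$

*For patterns obeying Eq. (2), any $\eta>0$ and sufficiently large $L$, also $|F_0|\ge c_\eta L^2/(D+\mu_i)$ with probability at least $1-\eta$.*

For an in-plane beam, $\mu_i=\sqrt L$. At fixed detuning, every pattern with a nonzero filling fraction then has $|F_0|^2\asymp N^{3/2}$. The same holds when any other diffraction order is grazing. For a beam at a small elevation $\varepsilon$ with no other order close to grazing, $\rho(\mathbf q_i)=1-\cos\varepsilon$, and the patterns (2) give

$$
|F_0|^2\asymp N^2\big(\varepsilon+N^{-1/4}\big)^2. \tag{7}
$$

The proof uses two auxiliary estimates. We denote the Brillouin-zone average by $\int_{\mathbf q}$, so that $\langle v,v'\rangle\equiv\sum_jv_j^*v'_j=\int_{\mathbf q}\hat v^*\hat v'$.

The first estimate concerns smooth envelopes. For bounded $\tau$,

$$
\int_{|\mathbf q'-\mathbf q|<\tau}\rho(\mathbf q')^{-1/2}\,d^2q'\le C\tau^2[\rho(\mathbf q)+\tau]^{-1/2}. \tag{8}
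$$

This is immediate for $\rho(\mathbf q)\ge2\tau$. Otherwise, only a bounded number of circles contribute, and the part of the disc with $\rho<\tau'$ has area at most $C\tau\tau'$.

For a smooth, compactly supported $f$ with Fourier transform $\tilde f$, let $f_L$ be the sequence $f(\mathbf x_j/L)$. Poisson summation gives, for $\boldsymbol\kappa/L$ in the zone and any $M$,

$$
|\hat f_L(\boldsymbol\kappa/L)|\le C_ML^2(1+\kappa)^{-M},\qquad L^{-2}\hat f_L(\boldsymbol\kappa/L)\to a^{-2}\tilde f(\boldsymbol\kappa). \tag{9}
$$

Summing Eq. (8) over the radii $\tau=L^{-1},2L^{-1},4L^{-1},\dots$ yields

$$
\int_{\mathbf q'}|\hat g(\mathbf q')|\,|\hat f_L(\mathbf q'-\mathbf q)|^\nu\le CL^{2\nu-2}\mu(\mathbf q),\qquad\nu=1,2. \tag{10}
$$

The second estimate concerns fluctuations. Let $y_j$ be bounded random variables with summable covariances and mean proportional to $s_j$. Let $v=yf_Le$, where $f$ is smooth as above or is the indicator function of $\Lambda$. For any periodic weight $\omega\ge0$,

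$$
\mathbb E\int_{\mathbf q}\omega|\hat v|^2\le CL^2\Big(\int_{\mathbf q}\omega+\sup_{\rho\ge\rho_0/2}\omega\Big),\qquad \mathbb E\,|\langle e,v\rangle|^2\le CL^2. \tag{11}
$$

Indeed, the variance of $\hat v(\mathbf q)$ is at most $CL^2$ for all $\mathbf q$. If $\rho(\mathbf q)<\rho_0/2$, then $\mathbf q_i+\mathbf Q-\mathbf q$ is at least $\rho_0/2$ away from every $\mathbf G$. Summation by parts along one lattice axis then bounds each row of $\mathbb E\,\hat v(\mathbf q)$ by a constant, and there are $O(L)$ rows. In the region $\rho\ge\rho_0/2$ we use Parseval's identity. The same row sums give the second inequality.

To prove Result 1, define $\|v\|^2=\int_{\mathbf q}W|\hat v|^2$. Equations (4) and (5) imply $|\delta+\hat g|\le W$ and $({\rm Re}+K\,{\rm Im})(\delta+\hat g)\ge W/K$. Hence

$$
|\langle v,Av'\rangle|\le\|v\|\,\|v'\|,\qquad|\langle v,Av\rangle|\ge\|v\|^2/(2K^2).
$$

These inequalities hold on any set of occupied sites, so Eq. (1) has a unique solution.

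Let $V(\mathbf q)$ be the maximum of $|\hat v(\mathbf q)|^2/\|v\|^2$ over nonzero vectors supported on the occupied sites. Since $F_0=\langle e,p\rangle=\langle Ap,p\rangle$, we have $\|p\|^2/(2K^2)\le|F_0|\le V(\mathbf q_i)^{1/2}\|p\|$. Conversely, $|\langle v,e\rangle|=|\langle v,Ap\rangle|\le\|v\|\,\|p\|$ gives $V(\mathbf q_i)\le\|p\|^2$. Together,

$$
|F_0|\asymp\|p\|^2\asymp V(\mathbf q_i). \tag{12}
$$

For the upper bound, choose a smooth cutoff $\psi$ equal to one near $\bar\Lambda$, so that $v=\psi_Lv$. From $\rho(\mathbf q+\boldsymbol\kappa/L)\le[\rho(\mathbf q)+1/L](1+\kappa)$ we obtain $1/W(\mathbf q+\boldsymbol\kappa/L)\le C(1+\kappa)^{1/2}/[D+\mu(\mathbf q)]$. The Cauchy–Schwarz inequality and Eq. (9) then give

$$
V(\mathbf q)\le\int_{\mathbf q'}\frac{|\hat\psi_L(\mathbf q'-\mathbf q)|^2}{W(\mathbf q')}\le\frac{CL^2}{D+\mu(\mathbf q)}. \tag{13}
$$

For the lower bound, take $v=ne$, for which $\hat v(\mathbf q_i)=N$. Because $\hat v=\hat\psi_L*\hat v$ and $\int_{\mathbf q}|\hat\psi_L|\le C$, we have $|\hat v|^2\le C|\hat\psi_L|*|\hat v|^2$. Equation (10) with $\nu=1$ and $\mu\le\sqrt L$ gives $\|v\|^2\le C(D+\sqrt L)N$. This proves Eq. (6).

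For random patterns, take instead $v=n\phi_Le$, with a fixed nonzero smooth $\phi\ge0$ supported in $\Lambda$, and write $n=\bar n+y$. Equations (10) and (11) give $\mathbb E\|v\|^2\le CL^2(D+\mu_i)$. They also give $\hat v(\mathbf q_i)=\bar n\sum_j\phi(\mathbf x_j/L)+O(L)$ in mean square. Markov's inequality and Eq. (12) complete the proof. ∎

We now determine the prefactor and the shape of the peak for the geometry of Ref. [2]. The beam has $\mathbf q_i=(1,0)$, and we require $|\mathbf q_i+\mathbf G|\ne1$ for $\mathbf G\ne0$. For a point $\mathbf X=(X,Y)\in\Lambda$, let $t$ be its distance along the beam from the illuminated edge. We define

$$
b=\frac{3\pi w_i}{2\sqrt2\,a^2},\qquad\mathcal E(\xi)=e^{\xi^2}{\rm erfc}\,\xi=\sum_{\nu\ge0}\frac{(-\xi)^\nu}{\Gamma(1+\nu/2)}.
$$

**Result 2.** *Let the pattern obey Eq. (2), and let $L\to\infty$ with $\delta/\sqrt L\to\zeta$ and fixed $K$. Then*

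$$
L^{-3/2}F(\mathbf q_i+\mathbf G+\boldsymbol\kappa/L)\to a^{-2}\int_\Lambda u(\mathbf X)\,e^{-i\boldsymbol\kappa\cdot\mathbf X}\,d^2X \tag{14}
$$

*in probability, uniformly for bounded $\boldsymbol\kappa$, where*

$$
u=\frac{\bar n}{\zeta}\,\mathcal E\!\left(\frac{e^{i\pi/4}\bar nb\sqrt t}{\zeta}\right)\quad(\zeta\ne0),\qquad u=\frac{e^{-i\pi/4}}{b\sqrt{\pi t}}\quad(\zeta=0). \tag{15}
$$

Any fixed detuning corresponds to $\zeta=0$. The waves scattered forward by upstream atoms then cancel the drive to leading order, and the dipole envelope falls off as $t^{-1/2}$.

For the proof, we show that the rescaled amplitudes have limit points, that each limit point solves one equation, and that this equation has a unique solution. Set $P_L(\boldsymbol\kappa)=a^2L^{-3/2}F(\mathbf q_i+\boldsymbol\kappa/L)$. Equations (12) and (13) give $\|p\|^2\le CL^{3/2}$. Combining this with $|F(\mathbf q)|^2\le V(\mathbf q)\|p\|^2$, we find for every pattern

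$$
|P_L(\boldsymbol\kappa)|\le C(1+\kappa)^{1/4},\qquad\int_{L\cdot{\rm BZ}}\frac{W(\mathbf q_i+\boldsymbol\kappa/L)}{\sqrt L}\,|P_L|^2\,d^2\kappa\le C. \tag{16}
$$

Each $P_L$ is the Fourier transform of a measure supported in $\bar\Lambda$. Thus $P_L=(2\pi)^{-2}\tilde\psi*P_L$, which bounds its derivatives locally. By the Arzelà–Ascoli theorem, every subsequence has a locally uniform limit point $\tilde u$. It is the transform of a distribution $u$ supported in $\bar\Lambda$.

Near $\mathbf q_i$, only the term $\mathbf G=0$ in Eq. (3) is singular, and $1-q^2=-(2\kappa_x+\kappa^2/L)/L$. Therefore

$$
L^{-1/2}\hat g(\mathbf q_i+\boldsymbol\kappa/L)\to b\,h(\kappa_x),\qquad h(\kappa_x)=e^{i\pi/4}(i\kappa_x)^{-1/2},
$$

almost everywhere. On any disc the left side is bounded in the $3/2$-norm, so the convergence also holds in the $1$-norm. By Fatou's lemma and Eq. (16), $u$ belongs to the space $\mathcal H$ of distributions supported in $\bar\Lambda$ for which

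$$
\|u\|_{\mathcal H}^2=\int\big(|\zeta|+|\kappa_x|^{-1/2}\big)|\tilde u|^2\,d^2\kappa<\infty.
$$

Smooth functions with compact support in $\Lambda$ are dense in $\mathcal H$. To see this, contract $u$ slightly towards the origin, which moves its support into $\Lambda$ by convexity, and then mollify. Both operations converge in this norm.

For such a smooth function $\phi$, we test Eq. (1) with

$$
v=L^{-1/2}(n/\bar n)\phi_Le=\bar v+v',\qquad\bar v=L^{-1/2}\phi_Le.
$$

Since $np=p$, we obtain exactly

$$
(\delta/\bar n)\langle\bar v,p\rangle+\langle\bar v,g*p\rangle=\langle\bar v,e\rangle+\langle v',e\rangle-\langle v',g*p\rangle.
$$

By Eq. (11), $\langle v',e\rangle=O(L^{1/2})$ in mean square. In the same sense,

$$
|\langle v',g*p\rangle|\le\Big(\int_{\mathbf q}|\hat g|\,|\hat v'|^2\Big)^{1/2}\|p\|=O(L^{5/4}).
$$

Both terms are negligible compared with $L^{3/2}$. From any sequence of sizes we can extract a subsequence along which this holds almost surely, for a countable set of functions $\phi$ dense in $\mathcal H$.

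We multiply the identity by $a^2L^{-3/2}$ and pass to the limit. Large $\kappa$ contribute uniformly little, because of Eqs. (9) and (16) and because Eq. (8) gives $\int_{\kappa<R}L^{-1/2}|\hat g|\,d^2\kappa\le CR^{3/2}$. The result is

$$
\int\frac{d^2\kappa}{(2\pi)^2}\Big[\frac{\zeta}{\bar n}+b\,h(\kappa_x)\Big]\tilde\phi^*\,\tilde u=\int\phi^*\,d^2X. \tag{17}
$$

Both sides are continuous in $\phi\in\mathcal H$, the right side because it equals $(2\pi)^{-2}\int\tilde\phi^*\tilde\psi\,d^2\kappa$. By Eq. (5), ${\rm Re}+K\,{\rm Im}$ of the square bracket is at least $c(|\zeta|+|\kappa_x|^{-1/2})$. Testing the difference of two solutions against itself therefore shows that Eq. (17) has at most one solution in $\mathcal H$.

In real space, Eq. (17) is an Abel equation on each chord parallel to the beam:

$$
\frac{\zeta}{\bar n}\,u(t)+b\,e^{i\pi/4}\int_0^t\frac{u(t')\,dt'}{\sqrt{\pi(t-t')}}=1. \tag{18}
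$$

The integral operator maps $t^{\nu/2}/\Gamma(1+\nu/2)$ to the same expression with $\nu+1$, for $\nu\ge-1$. Hence Eq. (15) solves Eq. (18). Its Fourier transform along each chord is bounded by $C(1+|\kappa_x|)^{-1/2}$, so Parseval's identity in $Y$ places it in $\mathcal H$. All limit points thus coincide with Eq. (15). Every sequence of sizes has a subsequence that converges almost surely to this limit, which proves convergence in probability. ∎

The peak amplitude follows by integration. Let $\ell(y)$ be the length of the cloud along the beam at transverse position $y$. For $\zeta\ne0$, up to terms $o(L^{3/2})$,

$$
F_0\simeq\frac{\bar n}{a^2\delta}\int dy\;\ell\;\frac{\mathcal E(\xi)-1+2\xi/\sqrt\pi}{\xi^2},\qquad\xi=\frac{e^{i\pi/4}\bar nb\sqrt\ell}{\delta}. \tag{19}
$$

The fraction tends to one for $\xi\to0$, which recovers the law of Ref. [2]. That law therefore requires $|\delta|\gg N^{1/4}$. At fixed detuning we find instead, with $k$ restored,

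$$
\frac{d\sigma}{d\Omega}\bigg|_{\rm peak}\simeq\frac{2k}{\pi^3}\frac{w_o}{w_i}\,J^2,\qquad\sigma_{\rm ext}\simeq\frac{4J}{\sqrt{\pi k}},\qquad J=\int\!\sqrt{\ell(y)}\,dy. \tag{20}
$$

The detuning, linewidth, loss rate and filling have all dropped out. A disc of radius $R$ has a peak height of $0.394\,(w_o/w_i)\,kR^3$.

The peak width still scales as $N^{-1/2}$, but the shape changes. For a rectangle of length $L$, the normalized profile along the beam is $\frac14|\int_0^1t^{-1/2}e^{-i\kappa_xt}dt|^2$. Its wings fall as $\pi/(4|\kappa_x|)$, whereas single scattering gives wings of order $\kappa_x^{-2}$.

The lattice of Ref. [2] has $a/\lambda=0.68$ and satisfies our geometric conditions, with $\rho(\mathbf q_i+\mathbf Q)=0.20$ for stripes and $0.22$ for a checkerboard. For $N=279$ and the quoted detuning of about $-7.4\gamma$, the crossover parameter is $|\xi|\lesssim0.2$. This is consistent with the quadratic growth that was observed. For $|\delta|\lesssim\gamma$ and $w_i\approx1$, the same cloud would have $|\xi|\gtrsim1$. These values are estimates only, since Result 2 is asymptotic and a molasses involves more than two levels.

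Finally, we turn to the magnetic peak $F_Q=F(\mathbf q_i+\mathbf Q)$. For perfect order, $s_j=1$ on all occupied sites and $F_Q=F_0$ exactly. By Eq. (20), removing every second row then leaves the limiting peak height unchanged, while single scattering predicts a reduction by a factor of four. Absolute heights thus lose their information about the pattern. The ratio of the peaks retains it.

**Result 3.** *Let the pattern obey Eq. (2), and let $|\delta|\ge1$. For any $\eta>0$ and sufficiently large $L$, with probability at least $1-\eta$,*

$$
\left|\frac{F_Q}{F_0}-m\right|\le C_\eta\left[\frac1L+\frac{\sqrt{\ln(1+D)}}{D}\Big(1+\frac{\mu_i}{D}\Big)^{1/2}\right]. \tag{21}
$$

To prove this, set $y_j=n_j(s_j-m)$ within the cloud. Its mean is $\bar n(1-m^2)s_j$, so Eq. (11) applies. Since $y$ vanishes on empty sites, Eq. (1) gives

$$
\delta\,(F_Q-mF_0)=\delta\,\langle ye,p\rangle=\sum_jy_j-\langle ye,g*p\rangle. \tag{22}
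$$

The first term is $O(L)$ in mean square. The second is bounded by $(\int_{\mathbf q}\omega|\widehat{ye}|^2)^{1/2}\|p\|$, with

$$
\omega=|\hat g|^2/W\le C/(D\rho+\sqrt\rho).
$$

The region $\rho<\tau$ has area at most $C\tau$, and $\int_0^1d\tau/(D\tau+\sqrt\tau)=2\ln(1+D)/D$. By Eq. (11), the integral $\int_{\mathbf q}\omega|\widehat{ye}|^2$ therefore has expectation at most $CL^2\ln(1+D)/D$.

We now use Markov's inequality, $\|p\|^2\le C|F_0|$, $|\delta|\ge D/2$ and the lower bound of Result 1. Dividing Eq. (22) by $\delta F_0$ gives Eq. (21) with an additional term $C_\eta\mu_i/(DL)$. This term is at most $C_\eta/D$ and is absorbed in the second term. ∎

For a tilted beam with no grazing order, $\mu_i$ is bounded. A fixed, sufficiently large blue detuning then determines $m^2$ from the ratio of peak heights to any prescribed accuracy, however large the cloud. For an in-plane beam, $\Delta\gg N^{1/12}(\ln N)^{1/3}$ suffices. This is far below the scale $N^{1/4}$ at which either peak obeys single scattering.

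Several questions remain open. Condition (5) does not cover all detunings in a strictly lossless lattice with $a<\lambda/\sqrt2$, where guided modes can be resonant. We have not obtained a rate of convergence in Eq. (14), and we do not claim that the exponent $1/12$ is optimal. Saturation and atomic motion lie outside Eq. (1). Experimentally, the crossover could be tested with a weak in-plane probe on a closed transition, by varying the detuning, the cloud size and the tilt of the beam. The peaks appear at the same angles as in Ref. [2], so no change of the imaging system is needed.

---

[1] G. Birkl *et al.*, Phys. Rev. Lett. **75**, 2823 (1995); M. Weidemüller *et al.*, *ibid.* **75**, 4583 (1995); H. Miyake *et al.*, *ibid.* **107**, 175302 (2011).

[2] C. Weitenberg *et al.*, Phys. Rev. Lett. **106**, 215301 (2011); arXiv:1102.3859.

[3] T. A. Corcovilos *et al.*, Phys. Rev. A **81**, 013415 (2010).

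[4] R. A. Hart *et al.*, Nature **519**, 211 (2015).

[5] F. J. García de Abajo, Rev. Mod. Phys. **79**, 1267 (2007).

[6] E. Shahmoon, D. S. Wild, M. D. Lukin, and S. F. Yelin, Phys. Rev. Lett. **118**, 113601 (2017).

[7] J. Rui *et al.*, Nature **583**, 369 (2020).

[8] C. M. Linton and P. A. Martin, SIAM J. Appl. Math. **64**, 1035 (2004).

[9] R. J. Bettles, S. A. Gardiner, and C. S. Adams, Phys. Rev. Lett. **116**, 103602 (2016); M. T. Manzoni *et al.*, New J. Phys. **20**, 083048 (2018).

[10] Z.-C. Xiao and L.-P. Yang, arXiv:2609.38770.

[11] W.-K. Mok *et al.*, arXiv:2406.00722; C. C. Rusconi *et al.*, arXiv:2604.24680.

[12] T. Ha-Duong, Japan J. Appl. Math. **7**, 489 (1990); S. N. Chandler-Wilde and D. P. Hewett, arXiv:1407.6863.

[13] A. Sommerfeld, Ann. Phys. (Leipzig) **28**, 665 (1909); G. A. Hufford, Q. Appl. Math. **9**, 391 (1952).

[14] T. B. A. Senior, IEEE Trans. Antennas Propag. **27**, 808 (1979); R. Tiberio and R. G. Kouyoumjian, Radio Sci. **14**, 933 (1979).
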